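\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{palatino}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Ja}{\mathfrak A}
\newcommand{\Jn}{\mathfrak N}
\newcommand{\Jz}{\mathfrak Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}

\begin{document}

\title[Semisimple Jordan algebras minimize the energy]{A short proof that semisimple Jordan algebras minimize the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodski, Kashuba and Martin proved that every complex semisimple Jordan
algebra is isomorphic to a soliton, and that these solitons are exactly the
Jordan algebras of least energy. We give a short proof based on one trace
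identity. It uses no Peirce decomposition, no real form and no Kirwan-Ness
theory. As a consequence we obtain the rigidity of semisimple Jordan algebras
without cohomology and without their classification.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Gorodski, Kashuba and Martin~\cite{GKM}, which detects the semisimplicity of a
Jordan algebra by means of a moment map, and of its application to rigidity.
They construct a point of least energy from the structure theory of simple
Jordan algebras. We show instead that any point of least energy has only inner
derivations. For this reason such a point cannot lie in the boundary of an
orbit, and it can be found by minimizing a norm.

\subsection{Basic setup}

Fix $n\geq1$ and let $V_n=S^2(\C^{n*})\otimes\C^n$ be the space of commutative
multiplications on $\C^n$. When $\mu\in V_n$ is understood, we write
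$xy=L_xy=\mu(x,y)$. The identity $[L_x,L_{x^2}]=0$ defines the Zariski-closed
cone $\mathcal J_n\subset V_n$ of Jordan algebras. The group $G=GL(n,\C)$ and
its Lie algebra act on $V_n$ by
\begin{align*}
(g\cdot\mu)(x,y)&=g\mu(g^{-1}x,g^{-1}y),\\
(A\cdot\mu)(x,y)&=A\mu(x,y)-\mu(Ax,y)-\mu(x,Ay).
\end{align*}
The $G$-orbits are the isomorphism classes, and the isotropy algebra of $\mu$
is its algebra of derivations $\Der(\mu)$. We put $H=SL(n,\C)$.

The standard Hermitian product of $\C^n$, linear in the first variable, induces
the product
$\langle\mu,\nu\rangle=\sum_{ij}\langle\mu(x_i,x_j),\nu(x_i,x_j)\rangle$ on
$V_n$, where $(x_i)$ is any orthonormal basis. The operators by which $A$ and
$A^*$ act on $V_n$ are adjoint to each other. For $\mu\neq0$, the \emph{moment
map} $m(\mu)$ is the Hermitian matrix determined by
\begin{equation}\label{moment}
\Tr(m(\mu)A)=\frac{\langle A\cdot\mu,\mu\rangle}{\|\mu\|^2}
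\qquad\text{for all }A\in\mathfrak{gl}(n,\C),
\end{equation}
and the \emph{energy} is $E_n(\mu)=\Tr(m(\mu)^2)$. The critical points of $E_n$
on $V_n\setminus\{0\}$ are the \emph{solitons}, and the $G$-orbits through them
are called \emph{distinguished}.

\subsection{Main results}

The first statement is \cite[Theorem~1.2]{GKM} together with its sharp form
\cite[Proposition~4.5]{GKM}.

\begin{thm}[Gorodski, Kashuba, Martin]\label{main}
The $G$-orbit of every semisimple $\mu\in\mathcal J_n$ is distinguished. The
minimum of $E_n$ on $\mathcal J_n\setminus\{0\}$ is $1/n$, and the points where
it is attained are exactly the semisimple solitons.
\end{thm}

A Jordan algebra is \emph{rigid} if its $G$-orbit is Zariski-open in
$\mathcal J_n$. The next result is classical. Its rigidity assertion is
\cite[Theorem~1.4]{GKM}, where it is attributed to Glassman and Finston.

\begin{thm}\label{rigid}
In each dimension there are only finitely many complex semisimple Jordan
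algebras up to isomorphism, and all of them are rigid.
\end{thm}

The only earlier proof of Theorem~\ref{main} known to us is that
of~\cite[\S4]{GKM}. It starts from a Euclidean real form, a Peirce
decomposition and the Braun-Koecher formula for the Killing form, and then
follows the entries of the moment map along a curve of bases. Its converse half
uses Penico's chains of ideals. The deduction of rigidity
in~\cite[\S6.1]{GKM} also uses Jacobson's theorem~\cite{J} that derivations of
semisimple Jordan algebras are inner, and the finiteness of the number of
semisimple orbits. We assume none of these results, and the last two come out
of the argument. Everything we quote about Jordan algebras and orbits is listed
in section~\ref{prelim}. Unlike the construction in~\cite{GKM}, our proof does
not describe the soliton explicitly.

Several ideas are borrowed. Minimizing the norm of the structure constants is
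Cartan's approach to compact real forms of Lie algebras, carried out by
Richardson~\cite{R}. Donaldson~\cite{D} uses such a minimum to show that a
simple Lie algebra has a nondegenerate Killing form and only inner derivations;
Proposition~\ref{key} is a Jordan counterpart of this. Compact real forms of
Jordan algebras are treated by Finston~\cite{F}, which we have not been able to
consult, and we claim no novelty for the minimization itself. The computation
in Lemma~\ref{least}(b) and the dimension count in Lemma~\ref{count} come
from~\cite{GKM}, where the count serves only for rigidity; both are proved in
full below. Analogues of Theorem~\ref{main} are due to Lauret~\cite{L} for Lie
algebras, to Zhang and Yan~\cite{ZY} for associative algebras, and to
Percinotti~\cite{P} for homomorphisms of Lie algebras. The last paper also
finds the minimum in an orbit closure first. What we add is the direct proof of
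Proposition~\ref{key}, its use to produce solitons, and the compactness
argument of section~\ref{sec:rigid}.

\section{Preliminaries}\label{prelim}

\subsection{Trace forms and the radical}

Each $\mu\in V_n$ has two symmetric bilinear forms, the trace form and the
Killing form,
\[ \tau(x,y)=\Tr(L_{xy}),\qquad K(x,y)=\Tr(L_xL_y). \]
If $D\in\Der(\mu)$, then $[D,L_x]=L_{Dx}$, and hence
\begin{gather}
\tau(Dx,y)+\tau(x,Dy)=\Tr[D,L_{xy}]=0,\label{skew}\\
\Tr(D[L_x,L_y])=\Tr([D,L_x]L_y)=K(Dx,y).\label{trace}
\end{gather}
Let $\Delta(\mu)$ be the determinant of $\tau$ in the standard basis. It is a
homogeneous polynomial of degree $2n$ in $\mu$, and
$\Delta(g\cdot\mu)=(\det g)^{-2}\Delta(\mu)$. In particular $\Delta$ is
$H$-invariant.

We need two textbook facts about a complex finite-dimensional Jordan
algebra~$\Ja$; see \cite[chap.~IV]{S}.
\begin{enumerate}
\item[(J1)] Every commutator $[L_x,L_y]$ is a derivation.
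\item[(J2)] (Albert) The kernel $\Jn$ of $\tau$ is the radical of $\Ja$. It is
an ideal, $L_x$ is nilpotent for all $x\in\Jn$, and $\Ja$ is semisimple if and
only if $\Jn=0$.
\end{enumerate}
Thus $\mu\in\mathcal J_n$ is semisimple if and only if $\Delta(\mu)\neq0$. The
span of the commutators $[L_x,L_y]$ is the space $\Inn(\mu)$ of \emph{inner
derivations}. Its elements have trace zero.

\subsection{Orbits and invariants}

Closures are taken in the Zariski topology. We use the following standard
facts, the second one only for Theorem~\ref{rigid}.
\begin{enumerate}
\item[(G1)] The closure of an orbit of $G$ or $H$ in $V_n$ consists of that
orbit and of orbits of strictly smaller dimension. In particular it contains a
closed orbit \cite[I.1.8]{B}.
\item[(G2)] Any two distinct closed $H$-orbits in $V_n$ are separated by an
$H$-invariant polynomial \cite[Corollary~1.2]{MFK}.
\end{enumerate}

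\section{Commutative algebras of least energy}

The two lemmas of this section do not involve the Jordan identity. Their proofs
are familiar computations with the moment map (compare \cite[\S3]{L},
\cite[Lemma~1]{D} and \cite{GKM}).

\begin{lem}\label{least}
Let $\mu\in V_n\setminus\{0\}$. Then $E_n(\mu)\geq1/n$, with equality if and
only if $\langle A\cdot\mu,\mu\rangle=0$ for all $A$ of trace zero. If equality
holds, then:
\begin{enumerate}
\item[(a)] the adjoint of a derivation of $\mu$ is a derivation;
\item[(b)] $\mu$ has no nonzero ideal $\Jz$ with $\Jz^2=0$.
\end{enumerate}
\end{lem}

\Pf Since $I\cdot\mu=-\mu$, we have $\Tr m(\mu)=-1$. By the Cauchy-Schwarz
inequality $E_n(\mu)\geq1/n$, with equality exactly when $m(\mu)$ is scalar,
that is, $m(\mu)=-\frac1nI$. In view of~(\ref{moment}), this proves the first
assertion.

(a) If $D\cdot\mu=0$, then
$\|D^*\cdot\mu\|^2=\langle[D,D^*]\cdot\mu,\mu\rangle=0$.

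(b) Let $\Jz$ be an ideal with $\Jz^2=0$, and let $P$ be the orthogonal
projection onto it. Then $(P\cdot\mu)(x,y)$ vanishes if $x$ or $y$ lies in
$\Jz$, and equals $P(xy)$ if $x$, $y\in\Jz^\perp$. For an orthonormal basis
$(y_i)$ of $\Jz^\perp$ we get
\[ -\frac{\dim\Jz}n\,\|\mu\|^2=\langle P\cdot\mu,\mu\rangle
=\sum_{ij}\|P(y_iy_j)\|^2\geq0, \]
so $\Jz=0$. \EPf

\begin{lem}\label{soliton}
If $\mu$ is a soliton and $\Delta(\mu)\neq0$, then $E_n(\mu)=1/n$.
\end{lem}

\Pf Put $A=m(\mu)$. The differential of $E_n$ at $\mu$ is twice that of the
Rayleigh quotient
$\nu\mapsto\Tr(m(\nu)A)=\langle A\cdot\nu,\nu\rangle/\|\nu\|^2$. Hence $\mu$ is
an eigenvector of $A$ acting on $V_n$, with eigenvalue $\Tr(A^2)=E_n(\mu)$. This
says that $D=A+E_n(\mu)I$ is a derivation. By~(\ref{skew}), $D$ is skew for the
nondegenerate form $\tau$, so $0=\Tr D=-1+nE_n(\mu)$. \EPf

\section{Semisimple Jordan solitons}

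\subsection{The structure of a minimum}

\begin{prop}\label{key}
If $\mu\in\mathcal J_n\setminus\{0\}$ and $E_n(\mu)=1/n$, then $\mu$ is
semisimple and $\Der(\mu)=\Inn(\mu)$.
\end{prop}

\Pf Write $\Ja=(\C^n,\mu)$. By (J1) and Lemma~\ref{least}(a), the operator
$D_{x,y}=[L_x,L_y]^*$ is a derivation for all $x$, $y\in\Ja$. Substituting it
in~(\ref{trace}) gives
\begin{equation}\label{norm}
\|[L_x,L_y]\|^2=K(D_{x,y}x,y),
\end{equation}
where $\|A\|^2=\Tr(A^*A)$.

\emph{The radical is zero.} For $x\in\Jn$ the operator $L_x$ is nilpotent, so
$K(x,x)=0$. By polarization, $K$ vanishes on $\Jn\times\Jn$. Derivations
preserve $\Jn=\ker\tau$ by~(\ref{skew}). Therefore~(\ref{norm}) shows that the
operators $L_x$ with $x\in\Jn$ commute with each other. Consider
\[ \Jz=\{z\in\Jn\;|\;\Jn z=0\}. \]
If $z\in\Jz$ and $a\in\Ja$, then $za\in\Jn$, and $x(za)=z(xa)=0$ for all
$x\in\Jn$. So $\Jz$ is an ideal with $\Jz^2=0$, and $\Jz=0$ by
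Lemma~\ref{least}(b). But commuting nilpotent operators on a nonzero space
annihilate a common nonzero vector. Hence $\Jn=0$.

\emph{The Killing form is nondegenerate.} Let $y\in\ker K$. By~(\ref{norm}),
$L_y$ commutes with every $L_a$. Thus $a(yx)=y(ax)$ for all $a$ and $x$, that
is, $L_{xy}=L_yL_x$. Taking traces, $\tau(x,y)=K(x,y)=0$ for all $x$, so
$y\in\Jn=0$.

\emph{Derivations are inner.} Consider the linear map from $\Der(\mu)$ to the
dual space of $\Inn(\mu)$ which sends $D$ to $C\mapsto\Tr(DC)$. It is injective,
by~(\ref{trace}) and the nondegeneracy of $K$. Hence
$\dim\Der(\mu)\leq\dim\Inn(\mu)$, and the two spaces coincide. \EPf

\subsection{Orbit closures}

\begin{lem}\label{count}
Let $\Gamma$ be $G$ or $H$, let $\mu\in\mathcal J_n$ and let
$\nu\in\overline{\Gamma\cdot\mu}$. If $\Der(\nu)=\Inn(\nu)$, then
$\nu\in\Gamma\cdot\mu$.
\end{lem}

\Pf The function $\dim\Inn$ is constant on orbits, and it is the rank of a
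matrix whose entries are polynomials in the structure constants. So it cannot
increase when we pass to the closure of an orbit. Also $\Inn(\mu)$ consists of
derivations of trace zero, so it lies in the Lie algebra of the isotropy group
$\Gamma_\mu$. Therefore
\[ \dim\Gamma_\nu\leq\dim\Der(\nu)=\dim\Inn(\nu)\leq\dim\Inn(\mu)
\leq\dim\Gamma_\mu. \]
Thus $\dim\Gamma\cdot\nu\geq\dim\Gamma\cdot\mu$, and (G1) gives
$\nu\in\Gamma\cdot\mu$. \EPf

\begin{prop}\label{exist}
If $\mu\in\mathcal J_n$ is semisimple, then $H\cdot\mu$ is closed and contains
a point of energy $1/n$.
\end{prop}

\Pf Choose a closed $H$-orbit in $\overline{H\cdot\mu}\subset\mathcal J_n$, and
a vector $\nu$ of least norm in it. We have $\Delta(\nu)=\Delta(\mu)\neq0$, so
$\nu\neq0$. For $A$ of trace zero, the functions $\|e^{tA}\cdot\nu\|^2$ and
$\|e^{itA}\cdot\nu\|^2$ of the real variable $t$ have a minimum at $0$, whence
$\langle A\cdot\nu,\nu\rangle=0$. Now $E_n(\nu)=1/n$ by Lemma~\ref{least},
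$\Der(\nu)=\Inn(\nu)$ by Proposition~\ref{key}, and $H\cdot\nu=H\cdot\mu$ by
Lemma~\ref{count}. \EPf

\subsection{Proof of Theorem~\ref{main}}

A point of energy $1/n$ is a global minimum of $E_n$ on $V_n\setminus\{0\}$, so
it is a soliton. By Proposition~\ref{exist}, every semisimple orbit is
therefore distinguished. The product of $n$ copies of $\C$ is semisimple, so
the value $1/n$ is attained on $\mathcal J_n\setminus\{0\}$. A Jordan algebra
which attains it is a soliton, and is semisimple by Proposition~\ref{key}.
Conversely, every semisimple soliton attains it, by Lemma~\ref{soliton}. \EPf

\section{Finiteness and rigidity}\label{sec:rigid}

In this section we prove Theorem~\ref{rigid}. The underlying principle is the
standard one that a variety which is both affine and compact is finite. Put
\[ U=\{\mu\in\mathcal J_n\;|\;\Delta(\mu)\neq0\},\qquad
X=\{\mu\in\mathcal J_n\;|\;\Delta(\mu)=1\}. \]
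Then $U$ is the open set of semisimple algebras, and every $G$-orbit in $U$
meets~$X$.

The Jordan algebras of norm $1$ and energy $1/n$ form a compact set. By
Proposition~\ref{key}, $\Delta$ has no zero on this set. By homogeneity, there
is $c>0$ such that
\[ |\Delta(\nu)|\geq c\,\|\nu\|^{2n}\qquad
\text{for all $\nu\in\mathcal J_n\setminus\{0\}$ with $E_n(\nu)=1/n$.} \]
It follows from Proposition~\ref{exist} that every $H$-orbit in $X$ is closed
and meets the ball $\|\nu\|^{2n}\leq1/c$. Hence every $H$-invariant polynomial
is bounded on~$X$. The image of an irreducible variety under a polynomial is a
point or a cofinite subset of $\C$, by Chevalley's theorem. So every
$H$-invariant polynomial is constant on each irreducible component of $X$. By
(G2), each component lies in a single $H$-orbit. Thus $U$ consists of finitely
many $G$-orbits.

By Propositions~\ref{exist} and~\ref{key}, every $\nu\in U$ has only inner
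derivations. Lemma~\ref{count} now shows that each $G$-orbit in $U$ is closed
in $U$. As there are finitely many of them, each is also open in $U$, and
therefore in $\mathcal J_n$. \EPf

\begin{rmk}
If $\mu\in\mathcal J_n$ is not semisimple, then $0\in\overline{H\cdot\mu}$.
Indeed, $\Delta$ vanishes on $\overline{H\cdot\mu}$, whereas a shortest vector
of a nonzero closed $H$-orbit in $\mathcal J_n$ has energy $1/n$ and so is
semisimple. Together with Proposition~\ref{exist}, this recovers the
description of the closed $H$-orbits in~\cite[\S8]{GKM}.
\end{rmk}

\end{document}
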